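\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{smalllemma}{Lemma A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}

\newcommand{\V}{\mathcal{V}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\CS}{\mathsf{S}}
\newcommand{\CT}{\mathsf{T}}
\newcommand{\CD}{\mathsf{D}}
\newcommand{\CE}{\mathsf{E}}
\newcommand{\CU}{\mathsf{U}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\ot}{\otimes}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ps}[1]{\widehat{#1}}
\newcommand{\Mod}[2]{\llbracket #1,#2\rrbracket}
\DeclareMathOperator{\Lax}{Lax}
\DeclareMathOperator{\Nor}{Nor}
\DeclareMathOperator{\Sym}{Sym}
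\DeclareMathOperator*{\colim}{colim}

\title{Patterns, monadicity and presentability:\\
necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

The subject of this paper is the category $\Mod\CT\C$ of symmetric monoidal
functors from a small symmetric monoidal category $\CT$, thought of as a
theory, to a symmetric monoidal category $\C$. Modular operads, coalgebras,
bialgebras and algebras over props all form categories of this kind. We
determine when these categories have free objects, when they are locally
presentable, and when they are locally finitely presentable, as $\C$ varies.

Call $\C$ a \textbf{2-rig} if it is cocomplete and its tensor product is
cocontinuous in each variable. The basic examples are the \textbf{presheaf
2-rigs} $\ps\CD$, where $\CD$ is a small symmetric monoidal category and the
tensor product is the convolution $*$ of Day \cite{Day}. Getzler
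\cite{Getzler} calls a symmetric monoidal functor $\tau:\CS\to\CT$ a
\textbf{pattern} if the restriction functor $\ps\CT\to\ps\CS$, which is always
lax monoidal, is strong monoidal. He proves that in this case
\begin{equation*}
  \tau^*:\Mod\CT\C\longrightarrow\Mod\CS\C
\end{equation*}
has a left adjoint for every 2-rig $\C$, and that it is monadic if $\tau$ is
essentially surjective. If moreover $\CS$ is free, the pattern is called
\textbf{regular}, and he shows that $\Mod\CT\C$ is locally finitely presentable
whenever $\C$ is.

Much is now known about these hypotheses. Batanin, Kock and Weber \cite{BKW}
identify regular patterns with substitudes, and the Feynman categories of
Kaufmann and Ward \cite{KW} with coloured operads. They also show that $\tau$
is a pattern precisely when left Kan extension along $\tau$ preserves strong
monoidal functors (see also Koudenburg \cite{Koudenburg} and Weber
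\cite{Weber}). Zetto \cite{Zetto} and Anel, Fiore and Gambino \cite{AFG}
describe operads by monadic adjunctions in the 2-category of 2-rigs. These
results concern left adjoints which are given by Kan extension, or which commute
with change of $\C$. In a particular 2-rig, a left adjoint may exist for other
reasons. In Section~\ref{patterns}, we prove that if $\tau^*$ has a left adjoint
of any kind for each presheaf 2-rig, then $\tau$ is a pattern. This leads to an
exact criterion for monadicity.

For local presentability, regularity is replaced by the following condition.

\begin{definition*}
  A small symmetric monoidal category $\CT$ is \textbf{fissile} if for all
  $m,n\ge0$ and all objects $a_1,\dots,a_m$, $b_1,\dots,b_n$, composition
  defines an isomorphism
  \begin{equation}\label{fissile}
    \int^{x_{ij}\in\CT}\bigotimes_i\CT\Bigl(a_i,\bigotimes_jx_{ij}\Bigr)\ot
    \bigotimes_j\CT\Bigl(\bigotimes_ix_{ij},b_j\Bigr)\longrightarrow
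    \CT\Bigl(\bigotimes_ia_i,\bigotimes_jb_j\Bigr).
  \end{equation}
\end{definition*}

This is a categorical form of the Riesz refinement property. The notion and its
name are due to Zetto \cite{Zetto}, who formulates it for presentable
$\infty$-categorical 2-rigs and proves that the 2-rigs attached to operads are
fissile. It follows formally that the models of a fissile theory have
coproducts. Local presentability has been established for many particular
theories, for example by Ulmer \cite{Ulmer}, Porst \cite{Porst} and Positselski
\cite{Positselski}. We prove that it holds for all locally presentable $\C$ if
and only if $\CT$ is fissile.

Finite presentability is more delicate, and occupies Section~\ref{finite}. There
we introduce a procedure for decomposing the generic element of a model, and
prove that the categories $\Mod\CT\C$ are all locally finitely presentable
exactly when $\CT$ is fissile and this procedure terminates. In
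Section~\ref{examples}, we turn this into a combinatorial criterion for
ordinary theories having no nontrivial morphisms to or from the unit. We find
that regularity is not necessary in general, but that the freeness of $\CS$ is
forced when $\CS$ is a groupoid.

\section{Theories and their models}\label{statement}

In this section, we fix our conventions and state the main theorem.

\subsection*{Theories}

Let $\V$ be a locally presentable closed symmetric monoidal category, such as
sets, simplicial sets or chain complexes. A \textbf{theory} is a small symmetric
monoidal $\V$-category; 2-rigs, functors and coends are enriched over $\V$ as
well. Monoidal functors are always symmetric, and they are strong unless called
lax. A morphism of 2-rigs is a cocontinuous monoidal functor. We write $1$ for
unit objects, $y$ for Yoneda embeddings, and $\tau_!\dashv\tau^*$ for left Kan
extension and restriction, both of covariant functors and of presheaves.

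Let $\Lax(\CT,\C)$ be the ordinary category of lax monoidal functors and all
monoidal natural transformations. The category $\Mod\CT\C$ of \textbf{models} is
its full subcategory of strong monoidal functors. The standard facts about these
categories which we use are listed in the appendix.

A monoidal functor $\tau:\CS\to\CT$ is \textbf{dominant} if
$\tau^*:\ps\CT\to\ps\CS$ is conservative. When $\V=\Set$, this says that each
object of $\CT$ is a retract of an object in the image of $\tau$.

We say \textbf{compact} for a finitely presentable object of an ordinary
category. A 2-rig is \textbf{finitary} if it is locally finitely presentable and
its compact objects contain $1$ and are closed under tensor products, with each
other and with compact objects of $\V$ (cf.\ Kelly \cite{Kelly}). If $\V$ is
finitary, so is every presheaf 2-rig.

When $\V=\Set$, we call $\CT$ \textbf{reduced} if $\CT(1,t)$ and $\CT(t,1)$ are
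empty for all $t\not\cong1$. The \textbf{length} $\ell(t)$ of an object of a
reduced theory is the supremum of those $m$ for which there is a morphism
$t\to a_1\ot\dots\ot a_m$ with all $a_i\not\cong1$.

\subsection*{The main theorem}

Termination is defined in Definition~\ref{terminates}. It is a condition on
$\CT$ alone.

\begin{theorem*}
  Let $\tau:\CS\to\CT$ be a monoidal functor between theories.
  \begin{enumerate}
  \item The functor $\tau^*:\Mod\CT\C\to\Mod\CS\C$ has a left adjoint for every
    2-rig $\C$ if and only if $\tau$ is a pattern.
  \item It is monadic for every 2-rig $\C$ if and only if $\tau$ is a dominant
    pattern.
  \item The category $\Mod\CT\C$ is locally presentable for every locally
    presentable 2-rig $\C$ if and only if $\CT$ is fissile.
  \item Let $\V$ be finitary. Then $\Mod\CT\C$ is locally finitely presentable
    for every finitary 2-rig $\C$ if and only if $\CT$ is fissile and
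    terminates.
  \item Let $\V=\Set$ and let $\CT$ be reduced. Then $\Mod\CT\C$ is locally
    finitely presentable for every locally finitely presentable 2-rig $\C$ if
    and only if $\CT$ is fissile and, for each object $t$, the length $\ell(t)$
    is finite and $\CT(t,-\ot-)$ is compact in $[\CT\times\CT,\Set]$.
  \end{enumerate}
  In each part, the condition is already necessary when $\C$ ranges over the
  presheaf 2-rigs.
\end{theorem*}

These statements are proved in Theorems \ref{monadicity}, \ref{presentable},
\ref{lfp} and \ref{reduced}. It is essential that $\C$ varies: coassociative
coalgebras over a field form a locally finitely presentable category, although
their theory does not terminate. In part 4, we assume that compact objects of
$\C$ are closed under finite tensor products. This is not needed for regular
patterns or in part 5, and we do not know whether it can be dropped in general.

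\section{Patterns and fissile theories}\label{patterns}

Our converse theorems depend on a construction which exhibits any lax monoidal
functor with values in presheaves as the restriction of a strong one.

\subsection*{The generic model under a lax functor}

Let $\CD$ and $\CT$ be theories, and let $P\in\Lax(\CT,\ps\CD)$, with
multiplication $\mu$. Define a theory $\CD[P]$ whose objects are the pairs
$(d,t)$, with
\begin{equation}\label{hom}
  \CD[P]\bigl((d,t),(d',t')\bigr)=\int^{v\in\CT}\ps\CD(yd,yd'*Pv)\ot
  \CT(v\ot t,t').
\end{equation}
(Coends of this shape occur in the doubles of Pastro and Street \cite{PS}.)
Write $[f,g]$ for the class of a pair $f:yd\to yd'*Pv$ and $g:v\ot t\to t'$. The
formulas below use each variable exactly once, and so define morphisms of $\V$.
The composite $[f',g']\circ[f,g]$ is represented by
\begin{equation*}
  yd\xrightarrow{(f'*1)f}yd''*Pv'*Pv\xrightarrow{1*\mu}yd''*P(v'\ot v),\qquad
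  v'\ot v\ot t\xrightarrow{g'(1\ot g)}t'' ,
\end{equation*}
and identities are given by the unit $1\to P1$. The tensor product is
componentwise on objects. To form $[f_1,g_1]\ot[f_2,g_2]$, take $f_1*f_2$ and
$g_1\ot g_2$, reorder the factors, and apply $\mu:Pv_1*Pv_2\to P(v_1\ot v_2)$.
The associativity and unit laws follow from those of $\mu$. The two sides of the
interchange law differ by a permutation of the factors of $v$. As $P$ is
symmetric, they agree in the coend. Naturality of the symmetry holds for the
same reason.

There is a monoidal functor $j:\CD\to\CD[P]$, $j(d)=(d,1)$, and a model
$A_P(t)=y(1,t)$ of $\CT$ in presheaves on $\CD[P]$.

\begin{lemma}\label{generic}
  \begin{enumerate}
  \item There is a morphism $\xi:j_!P\to A_P$ whose transpose $P\to j^*A_P$ is
    invertible. The canonical morphism $Q*j^*R\to j^*(j_!Q*R)$ is invertible
    for all presheaves $Q$ on $\CD$ and $R$ on $\CD[P]$.
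  \item Let $F:\ps\CD\to\C$ be a morphism of 2-rigs, and let $\varphi:FP\to X$
    be a morphism to a model. Then $F$ extends along $j_!$ to a morphism of
    2-rigs $F'$ which takes $y(d,t)$ to $F(yd)\ot Xt$ and $\xi$ to $\varphi$.
  \item If $1\to P1$ is invertible, then $j$ is fully faithful.
  \item If $i:\CD\to\CE$ is a fully faithful monoidal functor, then so is
    $\CD[P]\to\CE[i_!P]$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  By \eqref{hom} and the Yoneda lemma, $f\mapsto[f,1_t]$ is an isomorphism
  \begin{equation*}
    yd*Pt\cong j^*y(d,t).
  \end{equation*}
  For $d=1$, it is compatible with the lax monoidal structures, by the
  definition of the tensor product; this gives $\xi$. The same formula proves
  the second assertion of (1) for representable $Q$ and $R$, and both sides are
  cocontinuous in $Q$ and $R$. The case $t=1$ gives (3).

  For (2), send $[f,g]$ to
  \begin{equation*}
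    F(yd)\ot Xt\xrightarrow{Ff}F(yd')\ot FPv\ot Xt\xrightarrow{\varphi}
    F(yd')\ot Xv\ot Xt\xrightarrow{Xg}F(yd')\ot Xt'.
  \end{equation*}
  This is well defined because $\varphi$ is natural, and it respects composition
  and tensor products because $\varphi$ is monoidal. Let $F'$ be the cocontinuous
  extension of the resulting monoidal functor. Since
  $F'[f,1_t]=\varphi_t\circ Ff$, it takes $\xi$ to $\varphi$.

  Part (4) follows from \eqref{hom}, as $i_!$ is fully faithful and monoidal.
\end{proof}

\subsection*{The converse of the monadicity theorem}

The next proof adjoins many independent generic models. As in interpolation
arguments in model theory, a small part of any given object involves only a few
of them.

\begin{proposition}\label{reflection}
  Let $P\in\Lax(\CT,\ps\CD)$. Suppose that for each monoidal functor
  $i:\CD\to\CE$ to a theory $\CE$, the lax functor $i_!P$ has a reflection in
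  $\Mod\CT{\ps\CE}$. Then $P$ is a model.
\end{proposition}
\begin{proof}
  Choose a regular cardinal $\kappa$ such that $\V$ is locally
  $\kappa$-presentable. Define theories $\CD_\alpha$, $\alpha\le\kappa$, by
  $\CD_0=\CD$ and $\CD_{\alpha+1}=\CD_\alpha[P_\alpha]$, taking colimits at limit
  ordinals. Here $P_\alpha$ is the image of $P$ in $\ps\CD_\alpha$. Write
  $A_\alpha=A_{P_\alpha}$, and let $j_\alpha:\CD_\alpha\to\CD_\kappa$ be the
  canonical functor.

  The hypothesis for $\CE=\CD$ gives a morphism from $P$ to a model, and hence
  one from $P_\alpha$ to a model in $\ps\CD_\alpha$. Applying
  Lemma~\ref{generic}(2) to this morphism at each successor ordinal, we extend
  the identity of $\ps\CD_\alpha$ to a morphism of 2-rigs
  $r_\alpha:\ps\CD_\kappa\to\ps\CD_\alpha$. By a triangle identity, the monoidal
  transformation
  \begin{equation*}
    \rho_\alpha:j_\alpha^*j_{\alpha!}\cong r_\alpha j_{\alpha!}j_\alpha^*
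    j_{\alpha!}\longrightarrow r_\alpha j_{\alpha!}\cong\mathrm{id}
  \end{equation*}
  is a left inverse of the unit.

  Let $P_\kappa\to L$ be the reflection of $P_\kappa$. The morphism
  $P_\kappa\to j_{\alpha+1!}A_\alpha$ induced by $\xi$ factors through $L$.
  Transposing and composing with $\rho_{\alpha+1}$, we factor $\xi$ as
  \begin{equation*}
    P_{\alpha+1}\longrightarrow j_{\alpha+1}^*L\longrightarrow A_\alpha .
  \end{equation*}
  Now transpose once more, to $\CD_\alpha$. By Lemma~\ref{generic}(1), the
  composite becomes invertible, so $P_\alpha\to j_\alpha^*L$ is a split
  monomorphism of lax functors. The same is then true of
  \begin{equation*}
    P_\kappa\longrightarrow L_\alpha=j_{\alpha!}j_\alpha^*L .
  \end{equation*}
  We have $L_\alpha(t)(e)=\int^{d\in\CD_\alpha}\CD_\kappa(e,d)\ot L(t)(d)$. The
  colimit of these coends over $\alpha<\kappa$ is the coend over $\CD_\kappa$, so
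  $L=\colim L_\alpha$.

  Fix $t_1,\dots,t_n$, with $n\ge0$, and a $\kappa$-presentable object $K$ of
  $\ps\CD_\kappa$. For a lax functor $G$, consider the map of sets
  \begin{equation*}
    m_G:\operatorname{Hom}(K,Gt_1*\dots*Gt_n)\longrightarrow
    \operatorname{Hom}\bigl(K,G(t_1\ot\dots\ot t_n)\bigr).
  \end{equation*}
  The bijection $m_L$ is the filtered colimit of the maps $m_{L_\alpha}$. Thus an
  element of the target of $m_{P_\kappa}$ acquires a preimage in some
  $m_{L_\alpha}$, and two elements with the same image under $m_{P_\kappa}$
  become equal in some $m_{L_\alpha}$. Applying a retraction
  $L_\alpha\to P_\kappa$, we see that $m_{P_\kappa}$ is bijective. As
  $\ps\CD_\kappa$ is locally $\kappa$-presentable, $P_\kappa$ is a model, and so
  is $P\cong r_0P_\kappa$.
\end{proof}

\begin{theorem}\label{monadicity}
  For a monoidal functor $\tau:\CS\to\CT$, the following are equivalent:
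  \begin{enumerate}
  \item $\tau$ is a pattern (respectively, a dominant pattern);
  \item $\tau^*:\Mod\CT\C\to\Mod\CS\C$ has a left adjoint (respectively, is
    monadic) for every 2-rig $\C$;
  \item the same holds for every presheaf 2-rig $\C$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Let $P\in\Lax(\CT,\ps\CS)$ be given by $Pt=\CT(\tau-,t)$. Restriction of
  presheaves is cocontinuous, so $\tau$ is a pattern if and only if $P$ is a
  model. If $X\in\Mod\CS\C$ has cocontinuous extension $F:\ps\CS\to\C$, then
  $\tau_!X\cong FP$. Thus for a pattern, $\tau_!$ preserves models and is the
  required left adjoint, as in \cite{Getzler}.

  Conversely, for $i:\CS\to\CE$ we have $i_!P\cong\tau_!(y\circ i)$. A free model
  of $\CT$ on $y\circ i$ is therefore the same thing as a reflection of $i_!P$.
  If these all exist, $\tau$ is a pattern by Proposition~\ref{reflection}.

  Now let $\tau$ be a pattern. If it is dominant, then $\ps\CT\to\ps\CS$ is
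  monadic, so each presheaf on $\CT$ is a coequalizer of presheaves in the image
  of $\tau_!$. A morphism of models extends to a transformation of cocontinuous
  functors on $\ps\CT$, and so is invertible as soon as it is invertible at the
  objects $\tau s$. Hence $\tau^*$ is conservative on models. It preserves
  reflexive coequalizers, which are pointwise, and so it is monadic.

  Suppose instead that $\tau^*$ is monadic for $\C=\ps\CT$. Then the model $y$
  is the pointwise coequalizer of
  $(\tau_!\tau^*)^2y\rightrightarrows\tau_!\tau^*y$. The values of these two
  models lie in the closure of the presheaves $y(\tau s)$ under weighted
  colimits. Hence so do all representable presheaves, and $\tau$ is dominant.
\end{proof}

\begin{corollary}
  A coloured prop has free algebras in every presheaf 2-rig if and only if it is
  the theory of a coloured operad with the same colours.
\end{corollary}
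\begin{proof}
  Let $\CS$ be the free theory on the set of colours. The functor $\CS\to\CT$ is
  a pattern exactly when, for all colours $c_i$ and $d_j$, the morphism
  \begin{equation*}
    \coprod_{f:\{1,\dots,m\}\to\{1,\dots,n\}}\ \bigotimes_j
    \CT\Bigl(\bigotimes_{f(i)=j}c_i,d_j\Bigr)\longrightarrow
    \CT\Bigl(\bigotimes_ic_i,\bigotimes_jd_j\Bigr)
  \end{equation*}
  is invertible. Its source is the object of morphisms in the theory of the
  operad underlying $\CT$.
\end{proof}

\subsection*{Colimits of models}

Let $\ot_m:\CT^{\ot m}\to\CT$ be the $m$-fold tensor product. For fixed $m$ and
all $n$, condition \eqref{fissile} says that $\ot_m$ is a pattern. For fixed $n$
and all $m$, it says that $\ot_n^*:[\CT,\V]\to[\CT^{\ot n},\V]$ is strong
monoidal; the same then holds with any 2-rig in place of $\V$. The condition is
unchanged when $\CT$ is replaced by $\CT^\op$.

Call a theory \textbf{cooperadic} if it is opposite to the theory of a coloured
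operad. Its models are the coalgebras over that operad.

\begin{theorem}\label{presentable}
  For a theory $\CT$, the following are equivalent:
  \begin{enumerate}
  \item $\CT$ is fissile;
  \item for every 2-rig $\C$, the category $\Mod\CT\C$ is closed under colimits
    in $\Lax(\CT,\C)$, and it is locally presentable if $\C$ is;
  \item $\Mod\CT\C$ has finite coproducts for every presheaf 2-rig $\C$;
  \item there is an essentially surjective pattern $\CE\to\CT$ with $\CE$
    cooperadic.
  \end{enumerate}
\end{theorem}
\begin{proof}
  There is an equivalence $\Mod{\CT^{\ot m}}\C\simeq\Mod\CT\C^m$, under which
  $\ot_m^*$ is the diagonal functor. Thus (3) implies (1), by
  Theorem~\ref{monadicity}. If (1) holds, the coproduct
  $A_1*\dots*A_m=\ot_{m!}(A_1\boxtimes\dots\boxtimes A_m)$ of models in
  $\Lax(\CT,\C)$ is a model. Models are also closed under filtered colimits and
  reflexive coequalizers, and hence under all colimits. When $\C$ is locally
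  presentable, they form an accessible category. This proves (2), which implies
  (3).

  Suppose that $\CS\to\CT$ is a dominant pattern and $\Mod\CS\C$ is always
  cocomplete. Then $\Mod\CT\C$ is cocomplete by Linton's theorem, so $\CT$ is
  fissile. Taking $\CS$ free, we recover the fact that the theory of a coloured
  operad is fissile. By duality, cooperadic theories are fissile, and therefore
  (4) implies (1).

  Finally, assume (1). Let $\CE$ be the cooperadic theory whose colours are the
  objects of $\CT$, with
  $\CE\bigl((a),(b_1,\dots,b_n)\bigr)=\CT(a,b_1\ot\dots\ot b_n)$. Let
  $\epsilon:\CE\to\CT$ send a list to its tensor product. Since
  $\CT(a,\epsilon u)=\CE((a),u)$, the Yoneda lemma gives
  \begin{equation*}
    \int^{u\in\CE}\CT(a,\epsilon u)\ot\CT(\epsilon u,b)\cong\CT(a,b).
  \end{equation*}
  Hence a coend over $\CE$ whose integrand factors through $\epsilon$ may be
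  computed over $\CT$. As $\CE$ is fissile, the convolution of the presheaves
  $\CT(\epsilon-,b_j)$ takes at $(a_1,\dots,a_m)$ the value
  \begin{equation*}
    \int^{x_{ij}\in\CE}\bigotimes_i\CT\Bigl(a_i,\bigotimes_j\epsilon x_{ij}\Bigr)
    \ot\bigotimes_j\CT\Bigl(\bigotimes_i\epsilon x_{ij},b_j\Bigr).
  \end{equation*}
  Its comparison with $\CT(\bigotimes a_i,\bigotimes b_j)$ is thus the morphism
  \eqref{fissile}, and $\epsilon$ is a pattern.
\end{proof}

\begin{corollary}
  The algebras over a prop form a locally presentable category in every locally
  presentable 2-rig if and only if its coalgebras do.
\end{corollary}

\section{Finite presentability}\label{finite}

In this section, $\V$ is finitary and $\CT$ is fissile.

\subsection*{Finite models}

A lax functor $G$ is \textbf{normal} if $1\to G1$ is invertible. Denote the full
subcategory of normal functors by $\Nor(\CT,\C)$. If $G$ is normal, a morphism
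$x:K\to Gt$ determines an \textbf{augmentation}
$\varepsilon_x:K\ot\CT(t,1)\to G1\cong1$. It is unchanged when $x$ is composed
with a morphism of normal functors.

\begin{lemma}\label{normal}
  Let $\C$ be a locally finitely presentable 2-rig. Then $\Nor(\CT,\C)$ is
  closed under colimits in $\Lax(\CT,\C)$ and is locally finitely presentable.
  A strong generator is formed by the compact objects
  $\langle K,t,\varepsilon\rangle$ which corepresent the functors
  \begin{equation*}
    G\longmapsto\{x:K\to Gt\mid\varepsilon_x=\varepsilon\},
  \end{equation*}
  for $K$ compact, $t\in\CT$ and $\varepsilon:K\ot\CT(t,1)\to1$.
\end{lemma}
\begin{proof}
  By the case $n=0$ of \eqref{fissile}, evaluation at $1$ is a morphism of 2-rigs
  $[\CT,\C]\to\C$, and so preserves colimits of commutative monoids. This gives
  the first assertion. Let $I$ be the initial lax functor, and define
  $\langle K,t,\varepsilon\rangle$ to be the pushout of
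  \begin{equation*}
    \Sym\bigl(K\ot\CT(t,-)\bigr)\longleftarrow
    \Sym\bigl(K\ot\CT(t,1)\ot\CT(1,-)\bigr)\xrightarrow{\ \varepsilon\ }I .
  \end{equation*}
  The left arrow is invertible at $1$, so the pushout is normal, and it has the
  stated universal property. The functor $G\mapsto\operatorname{Hom}(K,Gt)$
  preserves filtered colimits and is the disjoint union over $\varepsilon$ of the
  functors in the statement. These therefore preserve filtered colimits, and
  together they reflect isomorphisms.
\end{proof}

Call the compact objects of $\Nor(\CT,\C)$ \textbf{finite}. They are obtained
from the $\langle K,t,\varepsilon\rangle$ by finite colimits and retracts. Hence
they are preserved by any morphism of 2-rigs which preserves compact objects. A
finite model is, in effect, one given by finitely many generators and relations.
Finite models are compact in $\Mod\CT\C$ and are closed under finite colimits.

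For a model $A$, let $A^f$ be the filtered colimit of all finite models over
$A$. Say that $t$ is \textbf{covered} in $\C$ if, for each model $A$ and each
compact $K$, every morphism $K\to At$ lifts to a finite model over $A$. Let
$\C^\to$ be the category of arrows of $\C$, with the pointwise tensor product.
Its compact objects are the arrows between compact objects, so it is finitary if
$\C$ is.

\begin{lemma}\label{arrow}
  Let $\C$ be a locally finitely presentable 2-rig. If $t$ is covered in
  $\C^\to$, then $A^f(t)\to At$ is invertible for every model $A$ in $\C$.
\end{lemma}
\begin{proof}
  A finite model in $\C^\to$ is, in particular, a morphism of finite models in
  $\C$. Let $K$ be compact. The hypothesis, applied to the identity of $A$, shows
  that $\operatorname{Hom}(K,A^f(t))\to\operatorname{Hom}(K,At)$ is surjective.

  For injectivity, let $B$ be a finite model over $A$, and let $x,x':K\to Bt$
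  have the same image in $At$. They define a morphism from the compact arrow
  $K\sqcup K\to K$ to the arrow $Bt\to At$. It lifts to a finite model
  $B_1\to B_2$ over $B\to A$. Then $x$ and $x'$ become equal in the finite model
  $B\sqcup_{B_1}B_2$ over $A$.
\end{proof}

\subsection*{Unfoldings}

Let $\CU$ be the theory freely generated by an object $x_t$ and a morphism
$\CT(t,1)\to\CU(x_t,1)$ of $\V$, for each $t\not\cong1$. It is cooperadic, the
operad having only identities and constants, and so it is fissile. A model of
$\CU$ is a family of objects $K_t$ with augmentations $K_t\ot\CT(t,1)\to1$. In a
finitary 2-rig, every model of $\CU$ is therefore a filtered colimit of models
with compact values.

Let $\theta:\CU\to\CT$ be the monoidal functor sending $x_t$ to $t$. It is
essentially surjective, and $\CU(u,1)\cong\CT(\theta u,1)$ by \eqref{fissile}.
It follows that $(\theta_!P)(1)\cong P1$, so $\theta_!$ preserves normal
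functors. It preserves finite ones too, since $\theta^*$ preserves filtered
colimits.

Consider pairs $(\CD,G)$, where $\CD$ is a theory and $G\in\Nor(\CT,\ps\CD)$. A
\textbf{move} is specified by a finite $P\in\Nor(\CU,\ps\CD)$ and a morphism
$P\to\theta^*G$. It replaces $(\CD,G)$ by
\begin{equation}\label{move}
  \CD'=\CD[P],\qquad G'=j_!G\sqcup_{\theta_!j_!P}\theta_!A_P .
\end{equation}
Informally, a move takes finitely many elements of objects $G(a\ot b)$, with
finitely many relations among them, and gives them generic decompositions in
$G'a*G'b$. An \textbf{unfolding} is a well-ordered sequence of moves, with
colimits taken at limit ordinals. We use the same word for the resulting pair.

\begin{lemma}\label{conservative}
  If $(\CD',G')$ is an unfolding of $(\CD,G)$, then $j:\CD\to\CD'$ is fully
  faithful and $G\to j^*G'$ is invertible.
\end{lemma}
\begin{proof}
  For a single move, $j$ is fully faithful by Lemma~\ref{generic}(3). The pushout
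  \eqref{move} is the coequalizer of
  \begin{equation*}
    j_!G*j_!\theta_!P*\theta_!A_P\rightrightarrows j_!G*\theta_!A_P ,
  \end{equation*}
  where $*$ is convolution over $\CT$. The functor $j^*$ is cocontinuous, so by
  Lemma~\ref{generic}(1) it takes this diagram to
  $G*\theta_!P*\theta_!P\rightrightarrows G*\theta_!P$, whose coequalizer is $G$.
  Both assertions are stable under composition and under colimits of chains.
\end{proof}

From now on, if $\CD\to\CD'$ is a fully faithful monoidal functor, we regard
$\ps\CD$ as a full subcategory of $\ps{\CD'}$, closed under colimits and tensor
products. A normal functor with values in $\ps\CD$ is finite there if and only if
it is finite in $\ps{\CD'}$. A compact presheaf is built from finitely many
representable ones. Thus, by Lemma~\ref{normal}, each finite normal functor has a
\textbf{support}: a finite set of objects such that the functor takes values in
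$\ps\CD$ for every full monoidal subcategory $\CD$ containing them.

The \textbf{initial pair} is $(\CU,G_0)$, where
$G_0(a)=(\theta_!y)(a)=\CT(\theta-,a)$. By Lemma~\ref{conservative}, each
unfolding $(\CD,G)$ of the initial pair satisfies
\begin{equation}\label{value}
  G(a)(x_t)=\CT(t,a).
\end{equation}
In particular, the identity of $t$ defines a \textbf{generic element}
$y(x_t)\to Gt$.

\begin{definition}\label{terminates}
  The theory $\CT$ \textbf{terminates} if for each $t\not\cong1$, there is an
  unfolding $(\CD,G)$ of the initial pair by finitely many moves such that the
  generic element $y(x_t)\to Gt$ lifts to a finite model over $G$.
\end{definition}

If $t$ is a colour of an operad, no moves are needed: the free algebra on
$y(x_t)$ is such a model.

\begin{proposition}\label{sufficient}
  If $\CT$ terminates, then every model in a finitary 2-rig is a filtered colimit
  of finite models.
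\end{proposition}
\begin{proof}
  By Lemma~\ref{arrow}, it suffices to show that each $t$ is covered in each
  finitary 2-rig $\C$. For $t\cong1$, use the initial model. Otherwise, let
  $x:K\to At$ be given, with $K$ compact. Let $X$ be the model of $\CU$ equal to
  $(K,\varepsilon_x)$ at $x_t$, and to the initial object at the other
  generators. Its extension $F_0:\ps\CU\to\C$ preserves compact objects. The
  morphism $X\to\theta^*A$ defined by $x$ transposes to a morphism $F_0G_0\to A$,
  which takes the generic element to $x$.

  Suppose given a pair $(\CD,G)$, a morphism of 2-rigs $F:\ps\CD\to\C$ preserving
  compact objects, and a morphism $FG\to A$. Consider a move $P\to\theta^*G$.
  Since $FP$ is finite, $FP\to\theta^*A$ factors through a model $X'$ of $\CU$
  with compact values. Lemma~\ref{generic}(2) extends $F$ to a morphism $F'$,
  which takes representable presheaves to compact objects and hence preserves
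  compact objects. Moreover, $FG\to A$ extends to
  \begin{equation*}
    F'G'=FG\sqcup_{\theta_!FP}\theta_!X'\longrightarrow A .
  \end{equation*}
  Apply this to each move of the unfolding in Definition~\ref{terminates}. The
  image in $\C$ of the finite model in that definition is a finite model over $A$
  to which $x$ lifts.
\end{proof}

\subsection*{The necessity of termination}

A compact model in a given 2-rig is not known to be finite. We get around this by
enlarging the 2-rig until it has enough filtered diagrams of models.

\begin{lemma}\label{saturate}
  Let $(\CD,G)$ be a pair, and let $B$ be a model over $G$. There is an unfolding
  $(\CD',G')$ such that $G'$ is a model, and such that $B$ is finite if it is
  compact in $\Mod\CT{\ps{\CD'}}$.
\end{lemma}
\begin{proof}
  Write $B=\colim_{i\in J}H_i$, where $J$ is a directed poset and the $H_i$ are
  finite normal functors. Adjoin a greatest element $\infty$ to $J$, and put
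  $H_\infty=G$. Given an index $i_0$, a finite $P$ and a morphism
  $P\to\theta^*H_{i_0}$, we obtain a new diagram over $\CD[P]$: make the move
  \eqref{move} at each $i\ge i_0$, and leave the other $H_i$ unchanged. Do this in
  succession for a set of representatives of all such data, and repeat the whole
  process $\omega$ times. The result is a diagram $(A_i)$ over a theory $\CD'$,
  and $(\CD',A_\infty)$ is an unfolding of $(\CD,G)$. By
  Lemma~\ref{conservative}, the restriction of $(A_i)$ to any earlier theory in
  the construction is the diagram at that stage.

  Let $P\to\theta^*A_i$ be a morphism with $P$ finite. By considering a support
  of $P$, we see that it is defined after finitely many rounds. It was therefore
  treated in the next round, and it factors through the model $A_P$. Now
  $\theta^*A_i$ is the filtered colimit of these $P$. In the notation of the proof
  of Proposition~\ref{reflection}, with $K$ compact, a failure of surjectivity or
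  injectivity of $m_{\theta^*A_i}$ would be witnessed in some $m_P$. This is
  impossible, since $m_P\to m_{\theta^*A_i}$ factors through a bijection. So
  $\theta^*A_i$ is a model. As $\theta$ is essentially surjective, $A_i$ is a
  model.

  If $B$ is compact in $\Mod\CT{\ps{\CD'}}$, the morphism
  $B\to\colim_{i\in J}A_i$ factors through some $A_i$ with $i\in J$. On
  restricting to $\CD$, we find that the identity of $B$ factors through $H_i$.
  Hence $B$ is finite.
\end{proof}

\begin{lemma}\label{extract}
  Let $(\CD,G)$ be an unfolding of the initial pair, let $H\to G$ be a morphism
  with $H$ finite, and let $\Sigma$ be a finite set of objects of $\CD$. There
  are an unfolding $(\CE,\bar G)$ of the initial pair by finitely many moves, a
  fully faithful monoidal functor $\CE\to\CD$ under $\CU$ whose image contains
  $\Sigma$, and a morphism $\bar G\to G$ under $G_0$ through which $H\to G$
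  factors.
\end{lemma}
\begin{proof}
  We use induction on the length of the unfolding; length zero is trivial. At a
  limit ordinal, $\Sigma$ and a support of $H$ lie in an earlier stage. By
  Lemma~\ref{conservative}, $H\to G$ is defined at that stage.

  Suppose that the result holds for $(\CD,G)$. Let $(\CD',G')$ be as in
  \eqref{move}, with $H\to G'$ and $\Sigma$ given. As $\theta_!P$ is finite, $G$
  is a filtered colimit of finite normal functors $H'$ under $\theta_!P$. Thus
  $H\to G'$ factors through $H'\sqcup_{\theta_!P}\theta_!A_P$ for one of them.
  Apply the inductive hypothesis to $H'\to G$, and to the set consisting of a
  support of $P$ and the first components of the objects in $\Sigma$. We obtain
  $(\CE,\bar G)$, and $P\to\theta^*H'\to\theta^*\bar G$ is a move for this pair.
  The functor $\CE[P]\to\CD[P]$ is fully faithful by Lemma~\ref{generic}(4), and
  its image contains $\Sigma$. Finally, $H\to G'$ factors through
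  $\bar G\sqcup_{\theta_!P}\theta_!A_P$.
\end{proof}

In the following theorem, $\CT$ is an arbitrary theory.

\begin{theorem}\label{lfp}
  The following are equivalent:
  \begin{enumerate}
  \item $\CT$ is fissile and terminates;
  \item $\CT$ is fissile, and for every finitary 2-rig $\C$, the category
    $\Mod\CT\C$ is locally finitely presentable, with the finite models as its
    compact objects;
  \item $\Mod\CT\C$ is locally finitely presentable for every presheaf 2-rig
    $\C$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  By Theorem~\ref{presentable} and Proposition~\ref{sufficient}, (1) implies (2),
  which implies (3).

  Assume (3). Then $\CT$ is fissile, by Theorem~\ref{presentable}. Let $\kappa$
  be as in Lemma~A of the appendix. We construct a chain of unfoldings
  $(\CD_\alpha,G_\alpha)$, $\alpha\le\kappa$, starting at the initial pair and
  taking colimits at limit ordinals. The models over $G_\alpha$ with
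  $\kappa$-presentable values form, up to isomorphism, a nonempty set. Apply
  Lemma~\ref{saturate} to each of them in succession, to obtain
  $(\CD_{\alpha+1},G_{\alpha+1})$.

  The functor $G_\kappa$ is a filtered colimit of models, and so is a model. By
  (3), the generic element $y(x_t)\to G_\kappa(t)$ lifts to a compact model $B$
  over $G_\kappa$. By Lemma~A, the values of $B$ are $\kappa$-presentable. Each
  is thus built from fewer than $\kappa$ representable presheaves, and there are
  fewer than $\kappa$ values. Hence $B$ takes values in $\ps\CD_\alpha$ for some
  $\alpha<\kappa$. By Lemma~\ref{conservative}, it is a model over $G_\alpha$, so
  Lemma~\ref{saturate} was applied to it. Being compact over $\CD_\kappa$, it is
  compact over each intermediate theory. Therefore $B$ is finite.

  Apply Lemma~\ref{extract} to $B\to G_\kappa$ and a support of $B$. Then $B$ is
  a finite model in $\ps\CE$, and $B\to G_\kappa$ factors through $\bar G$. The
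  morphism $\bar G\to G_\kappa$ is invertible on $\CU$, where both restrict to
  $G_0$. So the generic element of $\bar G(t)$ lifts to $B$.
\end{proof}

\section{Terminating theories}\label{examples}

In this section, we derive explicit tests for termination and apply them to
examples.

\subsection*{A bound on decompositions}

The proof of the following result uses an idempotent ideal, as in almost ring
theory \cite{GR}.

\begin{proposition}\label{bound}
  Let $\V$ be finitary, and let $\CT$ be a fissile theory which terminates. For
  each object $t$ there is an integer $n$ such that
  \begin{equation*}
    \coprod_{i=1}^m\CT(1,a_i)\ot\CT\Bigl(t,\bigotimes_{j\ne i}a_j\Bigr)
    \longrightarrow\CT(t,a_1\ot\dots\ot a_m)
  \end{equation*}
  is an epimorphism for all $m>n$ and all $a_1,\dots,a_m$.
\end{proposition}
\begin{proof}
  Let $\C$ be the presheaf 2-rig of functors $v\mapsto X_v$ from the ordered set
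  $\mathbb{Q}_{\ge0}$ to $\ps\CT$, with tensor product
  \begin{equation*}
    (X\ot Y)_v=\colim_{v'+v''\le v}X_{v'}*Y_{v''} .
  \end{equation*}
  Let $1_v$ be the object which is $1$ in degrees at least $v$ and initial in
  lower degrees. Then $1_v\ot1_w\cong1_{v+w}$, so $\mathfrak{m}=\colim_{v>0}1_v$
  satisfies $\mathfrak{m}\ot\mathfrak{m}\cong\mathfrak{m}$. Consider the functor
  $\ps\CT^{\to}\to\C$ which places the source of an arrow in degree $0$ and its
  target in all positive degrees. It is cocontinuous and lax monoidal, and takes
  the generators $(X=X)$ and $(\emptyset\to X)$ to $X\ot1_0$ and
  $X\ot\mathfrak{m}$. It is therefore strong monoidal. Applying it to the
  morphism of models $I\to y$, we obtain a model $A$ in $\C$.

  For rational $e>0$, let $G^e$ be the normal functor equal to $I$ in degrees
  less than $e$ and to $y$ in the remaining degrees. Then $A=\colim G^e$. By
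  Theorem~\ref{lfp}, the identity in $A(t)_1(t)=\CT(t,t)$ lifts to a finite model
  $B$ over $A$, and $B\to A$ factors through some $G^e$. Since $B$ is a model,
  the identity of $\CT(t,a_1\ot\dots\ot a_m)$ factors through
  $(Ba_1\ot\dots\ot Ba_m)_1(t)$. Hence
  \begin{equation*}
    (G^ea_1\ot\dots\ot G^ea_m)_1(t)\longrightarrow\CT(t,a_1\ot\dots\ot a_m)
  \end{equation*}
  is a split epimorphism. Its source is a colimit over the degrees with
  $v_1+\dots+v_m\le1$. If $m>1/e$, each term has some $v_i<e$, and its morphism
  to the target factors through the $i$th summand in the statement.
\end{proof}

\subsection*{Reduced theories}

For the rest of this section, $\V=\Set$. Let $\CT$ be reduced and fissile. By
\eqref{fissile}, $\CT(1,1)$ is a point and
$\CT(1,a\ot b)=\CT(1,a)\times\CT(1,b)$. So $\CT$ is the disjoint union of a
contractible groupoid and the category $\CT_+$ of objects not isomorphic to $1$,
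and $\CT_+$ is closed under tensor products. Let
\begin{equation*}
  \Delta=\ot_2^*:[\CT,\C]\longrightarrow[\CT\times\CT,\C];
\end{equation*}
it is a morphism of 2-rigs. If $N(1)$ is initial, then
\begin{equation}\label{split}
  \Delta N=(N\boxtimes I)\sqcup(I\boxtimes N)\sqcup\bar\Delta N,
\end{equation}
where $\bar\Delta N$ is the part lying over $\CT_+\times\CT_+$.

\begin{theorem}\label{reduced}
  For a reduced theory $\CT$, the following are equivalent:
  \begin{enumerate}
  \item $\CT$ is fissile, and for each $t$, the length $\ell(t)$ is finite and
    $\CT(t,-\ot-)$ is compact;
  \item $\Mod\CT\C$ is locally finitely presentable for every locally finitely
    presentable 2-rig $\C$;
  \item $\CT$ is fissile and terminates.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Assume (1). We prove by induction on $\ell(t)$ that $t$ is covered in every
  locally finitely presentable 2-rig; by Lemma~\ref{arrow}, this gives (2). Let
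  $t\in\CT_+$, and call $a\in\CT_+$ short if $\ell(a)<\ell(t)$. Let $A$ be a
  model. By induction and Lemma~\ref{arrow}, the morphism of models $A^f\to A$ is
  invertible at short objects, and hence at their tensor products.

  Put $N=\CT(t,-)$. The functor $\bar\Delta N$ is compact. If it is nonempty at
  $(a,b)$, then $\ell(a)+\ell(b)\le\ell(t)$, so $a$ and $b$ are short. It is
  therefore a finite colimit of functors represented by pairs of short objects.
  Let $M=\ot_{2!}\bar\Delta N$. The adjunction gives morphisms $p:M\to N$ and
  $s:\bar\Delta N\to\bar\Delta M$ with $\bar\Delta p\circ s=1$. By (1),
  $\bar\Delta M$ is compact. As it maps to $\bar\Delta N$, it too is a finite
  colimit of functors represented by pairs of short objects.

  Let $K$ be compact, and regard a morphism $K\to At$ as a transformation
  $x:K\ot N\to A$. Then $xp$ lifts to $g:K\ot M\to B$, for some finite model $B$
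  over $A$. The two morphisms
  \begin{equation*}
    \bar\Delta g,\ \ \bar\Delta g\circ s\circ\bar\Delta p:
    K\ot\bar\Delta M\longrightarrow\Delta B
  \end{equation*}
  agree in $\Delta A$, and hence in $\Delta A^f$. Enlarging $B$, we may assume
  that they are equal. Let $B'$ be the pushout of
  \begin{equation*}
    B\longleftarrow\Sym(K\ot M)\longrightarrow\Sym(K\ot N).
  \end{equation*}
  It is a finite normal functor over $A$ to which $x$ lifts. It remains to see
  that it is a model. Apply $\Delta$ to the pushout, and compute it in two stages
  using \eqref{split}. The first two summands turn $\Delta B\cong B\boxtimes B$
  into $B'\boxtimes B'$. The third changes nothing, since $\bar\Delta p$ is a
  split epimorphism through which $\bar\Delta g$ factors. Thus
  $B'\boxtimes B'\to\Delta B'$ is invertible, as required.

  By Theorem~\ref{lfp}, (2) implies (3).

  Assume (3). Lengths are finite by Proposition~\ref{bound}. Since $\CT$ is
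  reduced, $\CU$ is the free theory on a set. The generators of
  $\Nor(\CU,\ps\CD)$ in Lemma~\ref{normal} are then $I$ and the functors
  $\Sym(K\times\CU(u,-))$ with $u\ne1$. They have compact values, and this
  property is stable under convolution over $\CU$, reflexive coequalizers and
  retracts. So every finite $P$ has compact values. If $\CD$ has finite hom-sets,
  compact presheaves on $\CD$ take finite values. Since only finitely many $v$
  contribute to \eqref{hom}, $\CD[P]$ then has finite hom-sets as well.

  Let $t\in\CT_+$, and let $(\CD,G)$ and $B\to G$ be as in
  Definition~\ref{terminates}. We have just seen that $\CD$ has finite hom-sets.
  By \eqref{value}, $\CT(t,-)$ is a retract of $B(-)(x_t)$. Thus $\CT(t,-\ot-)$
  is a retract of $(B\boxtimes B)(x_t)$, and it suffices to show that the latter
  is compact.

  The evaluations $H\mapsto H(a)(d)$, $a\in\CT_+$, exhibit $\Nor(\CT,\ps\CD)$ as
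  a many-sorted variety. So $B$ is a reflexive coequalizer of finitely generated
  free algebras $\Sym M_1\rightrightarrows\Sym M_0$, where each $M_i$ is a finite
  sum of functors $yd\times\CT(a,-)$ with $a\in\CT_+$. Hence
  $(B\boxtimes B)(x_t)$ is a coequalizer of the functors
  \begin{equation*}
    \coprod_{m,n}(\Sym^mM_i\boxtimes\Sym^nM_i)(x_t),\qquad i=0,1.
  \end{equation*}
  Each summand is the quotient by a finite group of a finite sum of functors
  \begin{equation*}
    \CD(x_t,d_1\ot\dots\ot d_{m+n})\times\CT(a_1\ot\dots\ot a_m,-)\times
    \CT(a_{m+1}\ot\dots\ot a_{m+n},-),
  \end{equation*}
  and so is compact. The morphism $M_i\to B\to G$ supplies an element of each
  $G(a_k)(d_k)$. A morphism $x_t\to d_1\ot\dots\ot d_{m+n}$ therefore gives, by
  \eqref{value}, a morphism $t\to a_1\ot\dots\ot a_{m+n}$. Thus the summands with
  $m+n>\ell(t)$ are empty, and (1) follows.
\end{proof}

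Over $\Set$, we obtain the following extension of Getzler's theorem on regular
patterns, with his hypotheses on $\C$.

\begin{corollary}
  Let $\tau:\CS\to\CT$ be a dominant pattern, where $\CS$ is reduced and
  satisfies the conditions of Theorem~\ref{reduced}. Then $\Mod\CT\C$ is locally
  finitely presentable for every locally finitely presentable 2-rig $\C$.
\end{corollary}
\begin{proof}
  It is the category of algebras for a monad on $\Mod\CS\C$ which preserves
  filtered colimits.
\end{proof}

\begin{corollary}\label{groupoid}
  Let $\CS$ be a symmetric monoidal groupoid. Then $\Mod\CS\C$ is locally
  finitely presentable for every presheaf 2-rig $\C$ if and only if $\CS$ is
  equivalent to a free symmetric monoidal category.
\end{corollary}
\begin{proof}
  If $\CS$ is free on $\mathsf{s}$, then $\Mod\CS\C\simeq[\mathsf{s},\C]$.
  Conversely, a groupoid is reduced, so by Theorems \ref{lfp} and \ref{reduced},
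  $\CS$ is fissile and its objects have finite length. Each object is then a
  tensor product of objects of length $1$; let $\mathsf{s}$ be the full
  subgroupoid on the latter. For $a_i,b_j\in\mathsf{s}$, a matrix $(x_{ij})$
  contributes to \eqref{fissile} only if it has exactly one entry not isomorphic
  to $1$ in each row and each column. Hence
  \begin{equation*}
    \CS\Bigl(\bigotimes_ia_i,\bigotimes_jb_j\Bigr)\cong
    \coprod_\sigma\prod_i\mathsf{s}(a_i,b_{\sigma(i)}),
  \end{equation*}
  where $\sigma$ runs over bijections. So $\CS$ is free on $\mathsf{s}$.
\end{proof}

\subsection*{Examples}

The theory generated by one morphism $c\to a\ot b$ is cooperadic and reduced. In
a skeleton, only finitely many morphisms leave each object, so
Theorem~\ref{reduced} shows that it terminates. It is not the target of a regular
pattern: $c$ would be the image of a colour, and the morphism $c\to a\ot b$ would
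then have a tensor factor with source $1$. The same finiteness argument applies
to the theory of positively graded coalgebras over an operad $\mathcal{O}$ with
$\mathcal{O}(0)=\emptyset$ and all $\mathcal{O}(m)$ finite.

The theory generated by infinitely many morphisms $c\to a\ot b$ is fissile and
has finite lengths. It does not terminate, because $\CT(c,-\ot-)$ is not finitely
generated.

The groupoid of at most countable sets under disjoint union is fissile, since a
bijection $\coprod a_i\to\coprod b_j$ has the essentially unique refinement
$x_{ij}=a_i\cap b_j$. It does not terminate, by Corollary~\ref{groupoid}.

A theory whose tensor product is the cartesian product is fissile, since
convolution is then the product of presheaves. Proposition~\ref{bound}, applied
to the diagonals $t\to t^m$, shows that it terminates only if all of its objects
are terminal. Similarly, the theory of coalgebras over a one-coloured operad
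$\mathcal{O}$ terminates only if $\mathcal{O}(m)$ is empty for large $m$. The
theory of bialgebras is fissile, since comonoids in a cocomplete monoidal
category, here that of monoids in $\C$, have all colimits. It does not terminate,
since no output of an iterated comultiplication is the unit.

Finally, the theory of an object $x$ with a bilinear form is not fissile, as
$\CT(x\ot x,1)$ is nonempty and $\CT(x,1)$ is empty. Neither is the theory of
commutative Frobenius algebras, as $\CT(1,1)$ is not a point.

\section*{Appendix. Convolution and presentability}

We list here the standard results used above. For locally presentable categories
and varieties, see Ad\'amek and Rosick\'y \cite{AR}.

\subsection*{Convolution}

Restriction along $y$ is an equivalence between the category of morphisms of
2-rigs $\ps\CD\to\C$ and $\Mod\CD\C$ (Im and Kelly \cite{IK}).

For a 2-rig $\C$, the category $[\CT,\C]$ is a 2-rig under the convolution
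\begin{equation*}
  G*H=\ot_{2!}(G\boxtimes H),\qquad(G\boxtimes H)(a,b)=Ga\ot Hb,
\end{equation*}
with unit $I=\CT(1,-)\ot1$. Its commutative monoids are the lax monoidal functors
(Day \cite{Day}), and $\Sym$ denotes the free commutative monoid. Thus
$\Lax(\CT,\C)$ is cocomplete, and it is locally presentable if $\C$ is. Its
initial object is $I$, its binary coproduct is $*$, and its pushouts are relative
tensor products. Filtered colimits and reflexive coequalizers are pointwise, and
models are closed under them.

For a monoidal functor $\tau$, the functor $\tau_!$ is a morphism of 2-rigs,
whose right adjoint $\tau^*$ is cocontinuous and lax monoidal. The adjunction
therefore passes to commutative monoids. Both functors commute with composition
by morphisms of 2-rigs $\C\to\C'$.

We replace theories by equivalent strict monoidal ones. Then $\CD\to\CD[P]$ is
strict monoidal and injective on objects, and the extension in
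Lemma~\ref{generic}(2) may be chosen to agree with $F$ exactly on $\CD$. The
colimit of a chain of such functors is formed by taking the union of the sets of
objects and the colimits of the objects of morphisms.

\subsection*{Monads and accessibility}

A conservative right adjoint is monadic if its source has, and it preserves,
reflexive coequalizers. A category monadic over a cocomplete category is
cocomplete if it has reflexive coequalizers (Linton \cite{Linton}).

The full subcategory of an accessible category on which a set of transformations
between accessible functors is invertible is accessible (Makkai and Par\'e
\cite{MP}). In particular, $\Mod\CT\C$ is accessible when $\C$ is locally
presentable. We need a bound on the size of compact models. The argument is of a
kind going back to Ulmer \cite{Ulmer}; see also \cite{Positselski}.

\begin{smalllemma}
  Let $\V$ and $\C$ be finitary, and let $\CT$ be fissile. Let $\kappa$ be an
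  uncountable regular cardinal such that $\CT$ has fewer than $\kappa$ objects and
  each $\CT(a,b)$ is $\kappa$-presentable. Then the values of a compact object of
  $\Mod\CT\C$ are $\kappa$-presentable.
\end{smalllemma}
\begin{proof}
  The $\kappa$-presentable objects of $\C$ are generated by the compact ones under
  $\kappa$-small colimits, and so are closed under tensor products. Hence
  functors with $\kappa$-presentable values are closed under convolution and
  $\Sym$, and lax functors with such values are closed under $\kappa$-small
  colimits. By Lemma~\ref{normal}, the $\kappa$-presentable objects of
  $\Nor(\CT,\C)$ have $\kappa$-presentable values.

  A model $A$ is the $\kappa$-filtered colimit of the $\kappa$-presentable normal
  functors $H$ over it. Since $A(a\ot b)\cong Aa\ot Ab$, each such $H$ maps over
  $A$ to another one, $H'$, for which there are morphisms
  \begin{equation*}
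    H(a\ot b)\longrightarrow H'a\ot H'b,\qquad a,b\in\CT,
  \end{equation*}
  making both triangles commute in the square formed by the multiplications of
  $H$ and $H'$. The colimit of $H\to H'\to H''\to\cdots$ is then a
  $\kappa$-presentable normal functor which is a model. Thus $A$ is a filtered
  colimit of models with $\kappa$-presentable values. If $A$ is compact, it is a
  retract of one of them.
\end{proof}

\end{document}
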